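\documentclass{article}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Sum rules and bounds for the decays of light scalar mesons\\ into vector-photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays of $a_{0}(980)$ and $f_{0}(980)$ into $\rho\gamma$ and $\omega\gamma$ are studied with the direct and the meson-loop mechanisms acting together, without choosing an internal structure for the scalars. If the direct part obeys isospin symmetry and vector meson dominance, both $a_{0}$ amplitudes are fixed, up to one phase, by $a_{0}\rightarrow\gamma\gamma$, the $a_{0}\overline{K}K$ coupling and the spectrum of $\phi\rightarrow\pi^{0}\eta\gamma$. Eliminating the phase gives a linear relation in which the two widths are anticorrelated. Existing data then imply $\Gamma_{a_{0}\rightarrow\rho\gamma}\lesssim10$ keV and $\Gamma_{a_{0}\rightarrow\omega\gamma}\lesssim200$ keV and, for any nonet and any mixing angle, $\Gamma_{f_{0}\rightarrow\rho\gamma}\lesssim60$ keV and $\Gamma_{f_{0}\rightarrow\omega\gamma}\lesssim90$ keV. Two proposed signatures do not survive: the quarkonium ratio $\Gamma_{a_{0}\rightarrow\omega\gamma}/\Gamma_{a_{0}\rightarrow\rho\gamma}$ is not fixed to $9$, and a large $\Gamma_{a_{0}\rightarrow\omega\gamma}$ would speak against the tetraquark assignment.
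\end{abstract}

\section{Introduction}

The transitions $S\rightarrow V\gamma$, with $S=a_{0}\equiv a_{0}(980),$ $f_{0}\equiv f_{0}(980)$ and $V=\rho,\omega$, have long been proposed as a probe of the structure of the light scalars \cite{insight,black,gp}. To our knowledge they are still unmeasured, and the predictions are far apart. For $a_{0}\rightarrow\omega\gamma$ one finds $3$--$9$ keV from kaon loops \cite{insight,ivashyn}, $31\pm13$ keV when vector mesons also run in the loops \cite{nagahiro}, $115$--$125$ keV in quark models \cite{volkov,insight}, and $641$ keV from tree-level Vector Meson Dominance (VMD) \cite{black}.

Giacosa and Pagliara \cite{gp} evaluated the direct mechanism in the tetraquark and quarkonium assignments. Their tetraquark value for $a_{0}\rightarrow\omega\gamma$ is $1406$ keV if the couplings are taken from $\phi\rightarrow S\gamma$, and $4.9$ keV if they are taken from $S\rightarrow\gamma\gamma$. They disfavored the first option without excluding it, and noted that the second one has to be completed by meson loops.

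The two mechanisms have been added in particular models of the $\phi$ decays \cite{oller,black2,teshima} and, for $S\rightarrow V\gamma$, in the Nambu--Jona-Lasinio model \cite{volkov}. The leading role of the kaon loop in $\phi$ decays \cite{achasov,bugg,guo} is by now supported by dispersive analyses \cite{moussallam,hoid}. The latter fit their subtraction constants to the $\phi$ data and do not address $S\rightarrow V\gamma$.

Here we keep both mechanisms, leave the structure of the scalars open, and determine what the existing data imply for $S\rightarrow V\gamma$. We proceed in two steps.

In step (1) we derive sum rules for the full amplitudes. They extend the tree-level nonet relations of Black, Harada and Schechter \cite{black}. For the $a_{0}$ no multiplet assignment is needed, and one obtains a relation $\Gamma_{a_{0}\rightarrow\omega\gamma}+\kappa\,\Gamma_{a_{0}\rightarrow\rho\gamma}=\Gamma_{0}$ with calculable $\kappa$ and $\Gamma_{0}$.

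In step (2) we extract the direct $\phi a_{0}\gamma$ coupling, which enters the sum rules, from the KLOE spectrum \cite{kloe}. This turns the sum rules into bounds on all four widths.

The sum rules are exact in the class of theories defined in Section 3.1. They rely on VMD and are not theorems of QCD. All numbers are evaluations of the closed formulas given below with published inputs; no fit is performed.

Section 2 collects the known formulas and Section 3 contains the general results. These are applied to tetraquarks in Section 4 and to quarkonia in Section 5. Their accuracy is discussed in Section 6.

\section{Recall of the direct and loop amplitudes}

\subsection{General considerations}

Let $g_{V}(s)$ be the full $SV\gamma$ amplitude for a scalar of squared mass $s$, normalized as the coefficient of $SV_{\mu\nu}F^{\mu\nu}$. We use the VMD coupling $\bar{g}=6.1$, as in Ref. \cite{gp}, and denote by $G(s)$ the two-photon amplitude multiplied by $\bar{g}/2e$. Then
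\begin{equation}
\Gamma_{S\rightarrow V\gamma}=K_{V}|g_{V}|^{2},\quad K_{V}=\frac{(s-M_{V}^{2})^{3}}{8\pi s^{3/2}},\qquad
\Gamma_{S\rightarrow\gamma\gamma}=\frac{s^{3/2}}{16\pi}\left(\frac{2e}{\bar{g}}\right)^{2}|G|^{2}. \label{widths}
\end{equation}
Widths are quoted at $\sqrt{s}=0.98$ GeV, where $K_{\rho}=1962$ keV\,GeV$^{2}$ and $K_{\omega}=1779$ keV\,GeV$^{2}$. Radiative amplitudes are given in GeV$^{-1}$ throughout. The vector mesons are ideally mixed, with the phase choice $\phi=-\overline{s}s$.

Each amplitude is the sum of a loop of charged pseudoscalars and a remainder, which we call direct:
\begin{equation}
g_{V}=\ell_{V}+c_{V}\quad(V=\rho,\omega,\phi),\qquad G=\ell_{0}+c_{0}. \label{split}
\end{equation}

\subsection{The meson loops}

The loop is finite and well known \cite{achasov,close,insight}. In our normalization it reads
\begin{equation}
\ell_{V}=\sum_{P=K,\pi}\frac{e\,g_{SP}\,g_{VP}}{4\pi^{2}M_{P}^{2}}\,I\!\left(\frac{M_{V}^{2}}{M_{P}^{2}},\frac{s}{M_{P}^{2}}\right), \label{loop}
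\end{equation}
where $g_{SP}$ and $g_{VP}$ are the couplings to $P^{+}P^{-}$ and
\begin{equation}
I(a,b)=\frac{1}{2(a-b)}-\frac{2\,[f(b)-f(a)]}{(a-b)^{2}}+\frac{a\,[j(b)-j(a)]}{(a-b)^{2}}.
\end{equation}
For $z\leq4$ one has $f(z)=-\theta^{2}$ and $j(z)=\theta\cot\theta$, with $\theta=\arcsin(\sqrt{z}/2)$. For $z>4$ one has $f(z)=\lambda^{2}/4$ and $j(z)=\beta\lambda/2$, with $\beta=\sqrt{1-4/z}$ and $\lambda=\ln\frac{1+\beta}{1-\beta}-i\pi$.

We take $g_{\rho K}=g_{\omega K}=\bar{g}/2$, $g_{\rho\pi}=\bar{g}$, $g_{\omega\pi}=g_{\phi\pi}=0$ and the measured $g_{\phi K}=4.51$ \cite{hoid}. A photon couples with strength $e$, so $\ell_{0}$ follows from Eq. (\ref{loop}) with $M_{V}=0$ and $g_{VP}=\bar{g}/2$.

Derivative couplings require no separate calculation (see also Ref. \cite{black2}). If $D_{\mu}$ contains the photon and the neutral vector fields, one has, up to a total derivative,
\begin{equation}
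S\,D_{\mu}K^{+}D^{\mu}K^{-}=\left(\tfrac{1}{2}\Box S+M_{K}^{2}S\right)K^{+}K^{-}-\tfrac{1}{2}S\left[K^{-}(D^{2}+M_{K}^{2})K^{+}+\text{h.c.}\right].
\end{equation}
To first order in $S$ the last term is removed by an $S$-dependent rescaling of the kaon field. Thus Eq. (\ref{loop}) holds with $g_{SK}\propto s-2M_{K}^{2}$.

For the strong amplitudes we keep the values used in Ref. \cite{gp}. They come from Crystal Barrel and BES data \cite{bugg} and are independent of radiative decays. In GeV they are
\begin{equation}
A_{a_{0}\pi\eta}=3.33(15),\quad A_{a_{0}KK}=3.59(44),\quad A_{f_{0}\pi\pi}=2.88(22),\quad A_{f_{0}KK}=5.91(77), \label{strong}
\end{equation}
so that $g_{SK}=A_{SKK}/\sqrt{2}$ and $g_{f_{0}\pi}=\pm\sqrt{2/3}\,A_{f_{0}\pi\pi}$. The resulting loops are listed in Table 1.

\begin{center}
\textbf{Table 1.} Loop amplitudes at $\sqrt{s}=0.98$ GeV. The last row has an undetermined overall sign.

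\vspace*{0.3cm}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
 & $\ell_{0}$ & $\ell_{\rho}$ & $\ell_{\omega}$ & $\ell_{\phi}$\\\hline
$I$ for kaons & $0.1434$ & $0.2352$ & $0.2387$ & $0.400+0.666i$\\\hline
$a_{0}$, kaon loop & $0.0349$ & $0.0573$ & $0.0582$ & $0.144+0.240i$\\\hline
$f_{0}$, kaon loop & $0.0575$ & $0.0944$ & $0.0958$ & $0.237+0.395i$\\\hline
$f_{0}$, pion loop & $-0.0315+0.0141i$ & $-0.0392+0.0052i$ & $0$ & $0$\\\hline
\end{tabular}
\end{center}

The two-photon inputs are also those of Ref. \cite{gp}: $\Gamma_{a_{0}\rightarrow\gamma\gamma}=0.30\pm0.10$ keV and $\Gamma_{f_{0}\rightarrow\gamma\gamma}=0.29$ keV \cite{pdg}. They give
\begin{equation}
|G^{a}|=0.0403,\qquad|G^{f}|=0.0396, \label{Gexp}
\end{equation}
where the superscripts refer to $a_{0}$ and $f_{0}$. Besides central values we shall quote \emph{extreme} ones. For these, each entry of Eq. (\ref{strong}) is shifted by its error, and each $\gamma\gamma$ width is moved to $0.2$ or $0.4$ keV, in the direction that weakens the bound.

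\section{Results for an arbitrary assignment}

\subsection{The Lagrangian}

We allow any number of elementary scalar fields, possibly none, and local $S$-wave interactions among pseudoscalar pairs, resummed in the $s$-channel. Quarkonia, tetraquarks, molecules and their mixtures are all included. Let $O_{n}$ denote the scalar fields and the $S$-wave pairs. The direct vertices are generated by
\begin{equation}
\mathcal{L}_{dir}=\frac{1}{2}\sum_{n}\sum_{V,V^{\prime}}h_{VV^{\prime}}^{n}\,O_{n}V_{\mu\nu}V^{\prime\mu\nu},\qquad
V_{\mu}\rightarrow V_{\mu}+\frac{e}{\bar{g}}\,r_{V}A_{\mu}, \label{lag}
\end{equation}
with $(r_{\rho},r_{\omega},r_{\phi})=(1,\frac{1}{3},\frac{\sqrt{2}}{3})$. The symmetric matrices $h^{n}$ respect isospin and may depend on $s$. Our VMD hypothesis is that they do not depend on the virtualities of the vector legs, and that photons enter only through the shift in Eq. (\ref{lag}).

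A rescattering chain that ends in $V\gamma$ or $\gamma\gamma$ has as its last link either the loop (\ref{loop}) or a vertex of Eq. (\ref{lag}). The rest of the chain is purely hadronic and is the same for all final states. After the resonance propagator is removed, it supplies the coupling $g_{Sn}$ of the physical state to $O_{n}$. With $h=\sum_{n}g_{Sn}h^{n}$, the terms of first and second order in $A_{\mu}$ give
\begin{equation}
c_{V}=\frac{e}{\bar{g}}\sum_{V^{\prime}}h_{VV^{\prime}}r_{V^{\prime}},\qquad c_{0}=\frac{1}{2}\sum_{V}r_{V}c_{V}. \label{vmd}
\end{equation}
We allow $h$ to be complex, which leaves room for absorptive parts such as that from $\pi\eta$ intermediate states.

\subsection{Sum rules for the $a_{0}$}

In Sections 3.2--3.4 all amplitudes refer to the $a_{0}$. A neutral isovector cannot couple to $\rho^{0}\rho^{0}$ or to two isoscalars, so only $h_{\rho\omega}$ and $h_{\rho\phi}$ survive. Eq. (\ref{vmd}) becomes
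\begin{equation}
c_{\omega}=\frac{e}{\bar{g}}h_{\rho\omega},\qquad c_{\phi}=\frac{e}{\bar{g}}h_{\rho\phi},\qquad
c_{0}=c_{\rho}=\frac{1}{3}\left(c_{\omega}+\sqrt{2}\,c_{\phi}\right). \label{direct}
\end{equation}
Hence $c_{\rho}=G-\ell_{0}$ and $c_{\omega}=3(G-\ell_{0})-\sqrt{2}c_{\phi}$. Inserting these in Eq. (\ref{split}) we obtain two sum rules, valid at each $s$:
\begin{align}
g_{\rho}&=G+\Delta, & \Delta&=\ell_{\rho}-\ell_{0},\label{sr1}\\
g_{\omega}&=3G-E, & E&=3\ell_{0}-\ell_{\omega}+\sqrt{2}\,c_{\phi}, \label{sr2}
\end{align}
where $c_{\phi}=g_{\phi}-\ell_{\phi}$. From Table 1, $\Delta=0.0224$ and $E=0.0467+\sqrt{2}c_{\phi}$.

The sum rules do not depend on where the line between loop and direct terms is drawn. In the flavor symmetric limit, the short-distance part of the kaon loop is a constant multiple of $(1,1,1,\sqrt{2})$ in the channels $(0,\rho,\omega,\phi)$. Moving it from $\ell$ to $c$ changes neither $\Delta$ nor $E$.

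The $\gamma\gamma$ width fixes only the modulus of $G=|G|e^{i\delta}$. Below the $K^{+}K^{-}$ threshold $\Delta$ is real, and so is $E$ if $c_{\phi}$ is real (see Section 3.3). Then
\begin{equation}
|g_{\rho}|^{2}=|G|^{2}+\Delta^{2}+2|G|\Delta\cos\delta,\qquad
|g_{\omega}|^{2}=9|G|^{2}+E^{2}-6|G|E\cos\delta. \label{mod}
\end{equation}
Multiplying the first equation by $3E/\Delta$ and adding the second one removes $\delta$:
\begin{equation}
\Gamma_{a_{0}\rightarrow\omega\gamma}+\kappa\,\Gamma_{a_{0}\rightarrow\rho\gamma}=\Gamma_{0},\qquad
\kappa=\frac{3E}{\Delta}\frac{K_{\omega}}{K_{\rho}},\qquad
\Gamma_{0}=K_{\omega}(3\Delta+E)\left(\frac{3|G|^{2}}{\Delta}+E\right). \label{line}
\end{equation}
This is our main result. For $E>0$, one width can grow only if the other one decreases. Moreover, Eq. (\ref{mod}) implies
\begin{equation}
K_{\rho}(|G|-\Delta)^{2}\leq\Gamma_{a_{0}\rightarrow\rho\gamma}\leq K_{\rho}(|G|+\Delta)^{2},\qquad
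\Gamma_{a_{0}\rightarrow\omega\gamma}\leq K_{\omega}(3|G|+|E|)^{2}. \label{bounds}
\end{equation}
The bounds on $a_{0}\rightarrow\rho\gamma$ need no information on the $\phi$. Since $h_{\rho\omega}$ and $h_{\rho\phi}$ are free, every $\delta$ can occur at given $|G|$ and $c_{\phi}$, so the bounds cannot be improved with these inputs. If the direct couplings are real, as in Ref. \cite{gp}, only the end points $\delta=0$ and $\delta=\pi$ are possible.

\subsection{The direct coupling from the $\phi$ line shape}

For a $\pi^{0}\eta$ mass $m=\sqrt{s}$ below the $\overline{K}K$ threshold, the resonant spectrum is
\begin{equation}
\Gamma_{\phi}\frac{dB}{dm}=w(m)\,|\ell_{\phi}+c_{\phi}|^{2},\qquad
w(m)=\frac{2mk^{3}}{3\pi^{2}}\,\frac{W}{R^{2}+W^{2}}, \label{spectrum}
\end{equation}
with $k=(M_{\phi}^{2}-s)/2M_{\phi}$ and $\Gamma_{\phi}=4.26$ MeV. The Flatt\'{e} denominator $R-iW$ is given by
\begin{equation}
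W=\frac{A_{a_{0}\pi\eta}^{2}}{16\pi}\frac{2p_{\pi\eta}}{m},\qquad
R=M_{0}^{2}-s+\frac{A_{a_{0}KK}^{2}}{16\pi}\sqrt{\frac{4\overline{M}_{K}^{2}}{s}-1}.
\end{equation}
Here $p_{\pi\eta}$ is the decay momentum, $\overline{M}_{K}=495.6$ MeV, and $M_{0}=999\pm5$ MeV belongs to the same Crystal Barrel set as Eq. (\ref{strong}). For $c_{\phi}=0$, Eq. (\ref{spectrum}) is the formula used by Bugg \cite{bugg}. He found that these parameters reproduce the shape of the earlier KLOE data with a rate $32\%$ too low.

We neglect nonresonant backgrounds and take $c_{\phi}$ real. The on-shell $K^{+}K^{-}$ state is already contained in $\ell_{\phi}$. An absorptive part from $\pi\eta$ needs an OZI-suppressed transition such as $\phi\rightarrow\rho\pi$, to which KLOE attributes about $1\%$ of the rate \cite{kloe}. Eq. (\ref{spectrum}) can then be solved in each bin:
\begin{equation}
c_{\phi}^{\pm}=-\operatorname{Re}\ell_{\phi}\pm\sqrt{|g_{\phi}|^{2}-(\operatorname{Im}\ell_{\phi})^{2}},\qquad
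|g_{\phi}|^{2}=\frac{\Gamma_{\phi}}{w}\frac{dB}{dm}.
\end{equation}
We use every third bin of the unfolded spectrum (Table 5 of Ref. \cite{kloe}) between $0.90$ and $0.98$ GeV. At this spacing the bin-to-bin correlations are negligible. The outcome is shown in Table 2. In the last column the loop is multiplied, at fixed $w$, by $\xi=s/2M_{K}^{2}-1$, which corresponds to a derivative $a_{0}\overline{K}K$ coupling normalized at threshold.

\begin{center}
\textbf{Table 2.} The direct $\phi a_{0}\gamma$ coupling ($dB/dm$ in $10^{-7}$ MeV$^{-1}$, $w$ in $10^{-5}$ GeV$^{2}$).

\vspace*{0.3cm}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline\hline
$m$ [MeV] & $dB/dm$ & $w$ & $|g_{\phi}|$ & $\ell_{\phi}$ & $c_{\phi}^{-}$ & $c_{\phi}^{+}$ & $c_{\phi}^{+}$ (der.)\\\hline
$901.18$ & $3.18(20)$ & $9.94$ & $0.117$ & $0.095+0.029i$ & $-0.209$ & $0.018(4)$ & $0.052$\\\hline
$920.24$ & $3.67(17)$ & $8.44$ & $0.136$ & $0.109+0.040i$ & $-0.239$ & $0.021(3)$ & $0.052$\\\hline
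$939.29$ & $4.63(25)$ & $6.64$ & $0.172$ & $0.127+0.061i$ & $-0.289$ & $0.034(5)$ & $0.062$\\\hline
$958.35$ & $5.40(28)$ & $4.57$ & $0.224$ & $0.150+0.102i$ & $-0.349$ & $0.050(7)$ & $0.073$\\\hline
$977.41$ & $4.94(21)$ & $2.37$ & $0.298$ & $0.154+0.212i$ & $-0.364$ & $0.055(9)$ & $0.070$\\\hline
\end{tabular}
\end{center}

The negative root fails to describe the shape. The ratio of $|g_{\phi}|^{2}$ in the fourth and first rows is $3.7\pm0.3$, whereas any constant $c_{\phi}\leq-0.2$ gives at most $1.1$. The positive root also drifts, but four times less. For the derivative coupling this drift disappears if $c_{\phi}$ carries the same factor $\xi$ as the loop: $c_{\phi}^{+}/\xi$ lies between $0.071$ and $0.082$ in all five bins. The same factor does not rescue the negative root, for which $c_{\phi}^{-}/\xi$ runs from $-0.27$ to $-0.38$.

The errors in Table 2 are those of the KLOE bins. The errors of the Flatt\'{e} parameters \cite{bugg} and of the normalization add about $0.01$ in the first four rows and $0.025$ in the last one. We therefore adopt
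\begin{equation}
0\leq c_{\phi}\leq0.10\text{ GeV}^{-1}. \label{cphi}
\end{equation}
This range is an envelope and not a confidence interval. It covers both columns of $c_{\phi}^{+}$ with their errors, as well as the pure kaon-loop fit of Ref. \cite{kloe}. In the last bin, the direct term alone accounts for at most $11\%$ of the rate.

\subsection{Radiative decays of the $a_{0}$}

Eq. (\ref{cphi}) implies $E>0$, so the two widths are indeed anticorrelated. Eqs. (\ref{mod}) and (\ref{line}) lead to Table 3.

\begin{center}
\textbf{Table 3.} $a_{0}\rightarrow V\gamma$ for central inputs (widths in keV).

\vspace*{0.3cm}
\begin{tabular}{|l|c|c|c||c|c|}\hline\hline
Mode & $\delta=0$ & $\delta=\pi/2$ & $\delta=\pi$ & $\kappa$ & $\Gamma_{0}$\\\hline
$a_{0}\rightarrow\rho\gamma$, any $c_{\phi}$ & $7.7$ & $4.2$ & $0.63$ & & \\\hline
$a_{0}\rightarrow\omega\gamma$, $c_{\phi}=0$ & $9.8$ & $30$ & $50$ & $5.7$ & $54$\\\hline
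$a_{0}\rightarrow\omega\gamma$, $c_{\phi}=0.05$ & $<0.1$ & $51$ & $101$ & $14.3$ & $110$\\\hline
$a_{0}\rightarrow\omega\gamma$, $c_{\phi}=0.10$ & $8.0$ & $89$ & $170$ & $22.9$ & $184$\\\hline
\end{tabular}
\end{center}

The extreme inputs correspond to $0.0329\leq|G|\leq0.0466$, $\Delta\leq0.0251$ and $E\leq0.194$. With them Eq. (\ref{bounds}) gives
\begin{equation}
0.1\text{ keV}\lesssim\Gamma_{a_{0}\rightarrow\rho\gamma}\lesssim10\text{ keV},\qquad
\Gamma_{a_{0}\rightarrow\omega\gamma}\lesssim200\text{ keV}. \label{a0final}
\end{equation}

\subsection{Radiative decays of the $f_{0}$}

For the $f_{0}$ we add one hypothesis: in the direct vertices, $a_{0}$ and $f_{0}$ belong to the same $SU(3)$ nonet. Neither the OZI rule nor a mixing angle is imposed. The charge matrix $Q$ is traceless, so the most general coupling of the diagonal fields is
\begin{equation}
\mathcal{L}=\left\{\beta_{1}Tr[\mathcal{S}V_{\mu\nu}Q]+\beta_{2}Tr[\mathcal{S}]\,Tr[V_{\mu\nu}Q]+\beta_{3}Tr[\mathcal{S}Q]\,Tr[V_{\mu\nu}]\right\}F^{\mu\nu},
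\end{equation}
which is equivalent to that of Ref. \cite{black}.

The $a_{0}$ corresponds to $\mathcal{S}=diag\{1,-1,0\}/\sqrt{2}$, whence $c_{\rho}^{a}=\beta_{1}/6$ and $c_{\phi}^{a}=-\beta_{3}/\sqrt{2}$. The $f_{0}$ corresponds to $x\,diag\{1,1,-2\}/\sqrt{6}$, with $|x|\leq1$, plus a singlet. The singlet contributes a multiple $u\,r_{V}$ of the VMD weights, and the traces give
\begin{equation}
c_{\rho}^{f}=u+\frac{x\beta_{1}}{\sqrt{12}},\qquad
c_{\omega}^{f}=\frac{c_{\rho}^{f}}{3}+\frac{x\beta_{3}}{\sqrt{3}},\qquad
c_{\phi}^{f}=\frac{\sqrt{2}}{3}c_{\rho}^{f}-\frac{x(\beta_{1}+\beta_{3})}{\sqrt{6}}.
\end{equation}
In Eq. (\ref{vmd}) the constant $\beta_{3}$ cancels, leaving
\begin{equation}
c_{0}^{f}=\frac{2}{3}c_{\rho}^{f}-\frac{x}{\sqrt{3}}c_{\rho}^{a}. \label{c0f}
\end{equation}
Solving for $c_{\rho}^{f}$ and adding the loops, we obtain the $f_{0}$ sum rules
\begin{align}
g_{\rho}^{f}&=\tfrac{3}{2}G^{f}+\left(\ell_{\rho}^{f}-\tfrac{3}{2}\ell_{0}^{f}\right)+\tfrac{\sqrt{3}}{2}\,x\,c_{\rho}^{a},\\
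g_{\omega}^{f}&=\tfrac{1}{2}G^{f}+\left(\ell_{\omega}^{f}-\tfrac{1}{2}\ell_{0}^{f}\right)+x\left(\tfrac{1}{2\sqrt{3}}\,c_{\rho}^{a}-\sqrt{\tfrac{2}{3}}\,c_{\phi}^{a}\right).
\end{align}
We now use $|x|\leq1$, $|c_{\rho}^{a}|\leq|G^{a}|+\ell_{0}^{a}=0.0753$ and Eq. (\ref{cphi}). Listing in turn the $\gamma\gamma$, kaon-loop, pion-loop and $x$-dependent terms, the triangle inequality yields
\begin{align}
|g_{\rho}^{f}|&\leq0.0595+0.0081+0.0179+0.0652,\\
|g_{\omega}^{f}|&\leq0.0198+0.0670+0.0173+0.1034.
\end{align}
Hence, for all phases and all mixing angles,
\begin{equation}
\Gamma_{f_{0}\rightarrow\rho\gamma}\lesssim45\ (58)\text{ keV},\qquad
\Gamma_{f_{0}\rightarrow\omega\gamma}\lesssim77\ (89)\text{ keV}, \label{f0final}
\end{equation}
where the numbers in parentheses refer to the extreme inputs.

\section{Results in the tetraquark assignment}

The strong decays select a scalar mixing angle compatible with zero for tetraquarks \cite{gp}. At zero mixing the direct couplings of Ref. \cite{gp} are
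\begin{equation}
c_{\rho}^{a}=c_{\omega}^{f}=\frac{2b_{1}+b_{2}}{6},\qquad
c_{\omega}^{a}=c_{\rho}^{f}=\frac{b_{2}}{2},\qquad
c_{\phi}^{a}=\frac{b_{1}}{\sqrt{2}},\qquad
c_{\phi}^{f}=\frac{b_{1}+2b_{2}}{3\sqrt{2}}. \label{tq}
\end{equation}
They satisfy the relations of Section 3 with $x=-1/\sqrt{3}$. Eq. (\ref{cphi}) requires $0\leq b_{1}\leq0.14$. The solution $b_{1}=0.61$, obtained in Ref. \cite{gp} by assuming direct dominance in $\phi$ decays, is thus excluded.

Since $c_{\omega}^{a}=c_{\rho}^{f}$, Eq. (\ref{c0f}) provides a further sum rule, which involves no $\phi$ data:
\begin{equation}
g_{\omega}^{a}=\tfrac{3}{2}G^{f}-\tfrac{1}{2}G^{a}+\left(\ell_{\omega}^{a}+\tfrac{1}{2}\ell_{0}^{a}-\tfrac{3}{2}\ell_{0}^{f}\right).
\end{equation}
Separating the kaon and pion loops, we get $|g_{\omega}^{a}|\leq0.0595+0.0202+0.0106+0.0518$, that is
\begin{equation}
\Gamma_{a_{0}\rightarrow\omega\gamma}\lesssim36\ (58)\text{ keV}. \label{tqbound}
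\end{equation}
In Ref. \cite{gp} a width above about $50$ keV was proposed as evidence for tetraquarks. Within VMD, Eq. (\ref{tqbound}) shows that it would instead disfavor the couplings (\ref{tq}), whatever the interference with the loops.

For real couplings and central inputs, Eq. (\ref{tqbound}) removes the column $\delta=\pi$ of Table 3. One is left with $\Gamma_{a_{0}\rightarrow\rho\gamma}=7.7$ keV and $\Gamma_{a_{0}\rightarrow\omega\gamma}\lesssim10$ keV. In addition, $g_{\omega}^{f}=g_{\rho}^{a}+\ell_{\omega}^{f}-\ell_{\rho}^{a}=0.101$ gives $\Gamma_{f_{0}\rightarrow\omega\gamma}=18$ keV. The tree-level equality of the $f_{0}\rightarrow\omega\gamma$ and $a_{0}\rightarrow\rho\gamma$ widths is then broken by more than a factor of two.

\section{Results in the quarkonium assignment}

For a $\overline{q}q$ isovector the OZI rule gives $c_{\phi}^{a}=0$, at the lower end of Eq. (\ref{cphi}). Eq. (\ref{line}) becomes
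\begin{equation}
\Gamma_{a_{0}\rightarrow\omega\gamma}+5.7\,\Gamma_{a_{0}\rightarrow\rho\gamma}=54\text{ keV}. \label{qq}
\end{equation}
The coefficient $5.7$ depends only on masses, because the couplings cancel in $E/\Delta$.

Eq. (\ref{qq}) replaces the ratio $\Gamma_{a_{0}\rightarrow\omega\gamma}/\Gamma_{a_{0}\rightarrow\rho\gamma}\simeq9$ of Refs. \cite{insight,gp}, which applies to the direct term alone. For real couplings and central inputs the ratio is either $1.3$ or about $80$. In the first case a quarkonium looks like a kaonic molecule, for which a ratio close to one is expected \cite{insight}. In the second case the direct term is about twice the $\gamma\gamma$ loop and has the opposite sign.

\section{Discussions and Conclusions}

We have expressed the amplitudes for $S\rightarrow V\gamma$ through those for $S\rightarrow\gamma\gamma$ and $\phi\rightarrow a_{0}\gamma$, including both decay mechanisms. The general results are the relation (\ref{line}) and the bounds (\ref{a0final}) and (\ref{f0final}).

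They exclude the upper part of the published range. The four tetraquark widths of $463$--$1406$ keV left open in Ref. \cite{gp} exceed the bounds by factors of $5$ to $50$. The value $\Gamma_{a_{0}\rightarrow\omega\gamma}=641$ keV of Ref. \cite{black} exceeds its bound by a factor of $3$. The correlation is more restrictive than the separate bounds. For instance, $\Gamma_{a_{0}\rightarrow\omega\gamma}=125$ keV requires $\Gamma_{a_{0}\rightarrow\rho\gamma}\leq2.6$ keV for central inputs, so the quark-model pair of $125$ and $14$ keV \cite{insight} cannot represent the full widths.

The numerical bounds are subject to the following systematic effects, which the extreme inputs do not include.

(a) VMD is approximate. Its accuracy can be gauged with the $\pi^{0}$, which obeys Eq. (\ref{direct}) with $c_{\phi}\simeq0$ and has no loop of the type (\ref{loop}). From $\Gamma_{\pi^{0}\rightarrow\gamma\gamma}=7.8$ eV one obtains $\Gamma_{\rho\rightarrow\pi^{0}\gamma}=91$ keV and $\Gamma_{\omega\rightarrow\pi^{0}\gamma}=0.85$ MeV, against measured values of about $70$ keV and $0.7$ MeV. This suggests an error of about $15\%$ in the direct amplitudes. The $f_{0}$ bounds are also affected by $SU(3)$ breaking.

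(b) The widths refer to a fixed scalar mass and to a narrow $\rho$, while the loops vary rapidly near threshold. The entry $7.7$ keV of Table 3 becomes $5.9$ keV if the $\gamma\gamma$ width is assigned to $\sqrt{s}=0.97$ GeV, and $12.5$ keV if it is assigned to the $K^{+}K^{-}$ threshold. The signs of $\Delta$ and $E$, and hence the anticorrelation, are unchanged. A precise test should apply Eq. (\ref{line}) bin by bin.

(c) Eq. (\ref{cphi}) assumes a real, slowly varying $c_{\phi}$ and no large background. With a free complex background the KLOE spectrum can also be fitted by a point-like coupling, at the price of large cancellations \cite{kloe}. The bounds on the two $\rho\gamma$ modes and Eq. (\ref{tqbound}) do not use Eq. (\ref{cphi}).

Finally, we have not determined the phase $\delta$. It is accessible in $\gamma\gamma\rightarrow\pi^{0}\eta$: for constant couplings, the ratio of $|G|^{2}$ at $0.90$ and $0.98$ GeV is $0.44$ for $\delta=0$ and $1.8$ for $\delta=\pi$. The analyses of Refs. \cite{shestakov,deineka} attribute $a_{0}\rightarrow\gamma\gamma$ mainly to rescattering, which suggests a small $\delta$ but does not establish it. Alternatively, a measurement of $a_{0}\rightarrow\rho\gamma$ would fix $\cos\delta$. The width $a_{0}\rightarrow\omega\gamma$ would then test the direct $\phi a_{0}\gamma$ coupling independently of the $\phi$ line shape.

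\end{document}
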